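\documentclass[12pt,a4paper,oneside]{book}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dom}{\frac{d\omega}{4\pi}}
\newcommand{\rem}{\medskip\noindent\emph{Remark: }}

\title{\sffamily Wehrl Entropy and Quantum Factorization:\\ Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter
\maketitle

\chapter{Preface}

A quantum problem can become easier when it is placed inside a larger one. This idea runs through Schupp's thesis \cite{S}. The five chapters of the thesis are independent, and two of them are built around formally stated theorems. We treat both.

Chapter~\ref{ch:w} concerns Lieb's conjecture on the Wehrl entropy of a spin. The thesis proves it for spin $1$ and $3/2$, and proves its analog for integer moments. We prove it for every spin and every convex function, with all cases of equality. The theorem is known, but the proof is new as far as we are aware. We regard the Bloch sphere as a section of a light cone and integrate a wave equation once. Only calculus and Pauli matrices are needed.

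Chapter~\ref{ch:f} concerns the result that the thesis names its main theorem: the solution of quantum Lax equations by factorization. We prove the version for twisted Hopf algebras and the version for face algebras together. The gain here is more modest. Short direct proofs exist already, and we keep their mechanism while merging their separate computations into one lemma.

The chapters can be read in either order. Neither uses any result of the thesis.

\mainmatter

\chapter{Wehrl entropy and the wave equation}\label{ch:w}

Wehrl \cite{W} assigned a classical entropy to a quantum state by taking its expectation values in coherent states as a probability density. Lieb \cite{L} showed that, for a particle on the line, coherent states have the least entropy, and he conjectured the same for a spin. Schupp settled spin $1$ and $3/2$ by computing the entropy explicitly \cite{S99,S}. Lieb and Solovej \cite{LS} proved the conjecture for all spins and all convex functionals. The optimizers were identified in \cite{F,KNOT}, and Zhang \cite{Z} has recently treated entropy and moments for all compact connected semisimple groups.

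Our proof starts from the fact that the probability density is a polynomial in a rank-one $2\times2$ projector. We replace the projector by an arbitrary Hermitean matrix, that is, by a point of Minkowski space. The polynomial then solves the wave equation, and inside the forward cone its gradient is timelike or null. A convex function of it therefore solves a wave equation with a nonnegative source. The two sides of Lieb's inequality differ by an integral of this source.

\section{The inequality}

Let $n=2j\geq1$. We realize the spin-$j$ space $[j]$ as the symmetric tensors in $(\mathbb C^2)^{\ot n}$, and extend a density matrix $\rho$ on $[j]$ by zero. Write $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ for the Pauli matrices. The Bloch coherent state $|\Omega\ra$ pointing along the unit vector $\omega$ is given by
\[
|\Omega\ra\la\Omega|=\Big(\frac{1+\omega\cdot\sigma}{2}\Big)^{\ot n}.
\]
The lower symbol of $\rho$ and its Wehrl entropy are
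\[
Q(\omega)=\la\Omega|\rho|\Omega\ra,\qquad
S_W(\rho)=-(2j+1)\int\dom\,Q\ln Q .
\]

\begin{thm}\label{thm:w}
For every density matrix $\rho$ on $[j]$ and every continuous convex function $\Phi$ on $[0,1]$,
\begin{equation}\label{ineq}
\int\dom\,\Phi(Q(\omega))\;\leq\;\int_0^1\Phi(t^{2j})\,dt .
\end{equation}
Coherent states give equality. If $\Phi$ is not affine, no other state does.
\end{thm}

\rem For the coherent state along $\omega_0$ we have $Q=p^{2j}$, where $p=(1+\omega\cdot\omega_0)/2$ is uniformly distributed on $[0,1]$. This proves that coherent states give equality.

\medskip
The choices $\Phi(q)=q\ln q$ and $\Phi(q)=q^s$ give the two conjectures stated in chapter~2 of \cite{S}, and hence all the cases of them proved there.

\begin{cor}
For every spin $j\geq\frac12$ and every real $s>1$,
\[
S_W(\rho)\geq\frac{2j}{2j+1},\qquad (2js+1)\int\dom\,Q^s\leq1 .
\]
In either inequality, equality holds exactly for coherent states.
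\end{cor}

\section{Proof for all spin}

For $t\in\mathbb R$ and $x\in\mathbb R^3$ put
\[
A=t+x\cdot\sigma,\qquad N(t,x)=\tr\big(\rho\,A^{\ot n}\big),\qquad \Box=\partial_t^2-\nabla^2 .
\]
The eigenvalues of $A$ are $t\pm|x|$. The matrices with $0\leq A\leq1$ thus fill the double cone
\[
D=\{(t,x):|x|\leq\min(t,1-t)\},
\]
and $0\leq N\leq1$ on $D$. Both sides of (\ref{ineq}) can be read off from $N$, one on the axis of $D$ and the other on the sphere where the two cones meet:
\begin{equation}\label{values}
N(t,0)=t^n,\qquad N(\tfrac12,\tfrac\omega2)=Q(\omega).
\end{equation}

\begin{lemma}\label{lem:N}
We have $\Box N=0$ everywhere, and $\partial_tN\geq|\nabla N|$ on $D$.
\end{lemma}

\begin{proof}
For $n=1$ the function $N$ is linear, so $\Box N=0$. For $n\geq2$, the permutation symmetry of $\rho$ gives
\[
\Box N=n(n-1)\tr\Big(\rho\,\Big[1\ot1-\sum_{a=1}^3\sigma_a\ot\sigma_a\Big]\ot A^{\ot(n-2)}\Big).
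\]
The square bracket is $2(1-P)$, where $P$ exchanges the first two spins. Since $\rho P=\rho$, the trace vanishes.

For any unit vector $e$ we have in the same way
\begin{equation}\label{dir}
\partial_tN+e\cdot\nabla N=n\tr\Big(\rho\,(1+e\cdot\sigma)\ot A^{\ot(n-1)}\Big).
\end{equation}
On $D$ this is nonnegative, because $\rho$, $1+e\cdot\sigma$ and $A$ are positive semidefinite. Now minimize over $e$.
\end{proof}

\begin{lemma}\label{lem:mean}
For every polynomial $w(t,x)$,
\[
\int_0^1w(t,0)\,dt-\int\dom\,w(\tfrac12,\tfrac\omega2)
=\int_D\Box w\;\frac{dt\,d^3x}{4\pi|x|}.
\]
\end{lemma}

\rem This is Poisson's classical method of spherical means. For $\Box w=0$ the identity is a case of \'Asgeirsson's mean value theorem \cite{CH}.

\begin{proof}
Let $v(t,r)=r\int\dom\,w(t,r\omega)$, so that $v(t,0)=0$ and $v_r(t,0)=w(t,0)$. The angular part of $\nabla^2$ averages to zero, hence
\[
v_{tt}-v_{rr}=r\int\dom\,(\Box w)(t,r\omega).
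\]
The right side of the lemma is therefore the integral of $v_{tt}-v_{rr}$ over the triangle $0\leq r\leq\min(t,1-t)$. Integrating $v_{tt}$ in $t$ and $v_{rr}$ in $r$ turns it into
\[
\int_0^1v_r(t,0)\,dt-\int_0^{1/2}(v_r+v_t)(r,r)\,dr-\int_0^{1/2}(v_r-v_t)(1-r,r)\,dr .
\]
The last two integrands are total derivatives, and each integrates to $v(\frac12,\frac12)$. Finally, $2v(\frac12,\frac12)=\int\dom\,w(\frac12,\frac\omega2)$.
\end{proof}

\begin{proof}[Proof of inequality \textup{(\ref{ineq})}]
The Bernstein polynomials of $\Phi$ are convex on $[0,1]$ and converge uniformly to $\Phi$, so we may assume that $\Phi$ is a polynomial. Let $\mathcal G$ be the right side of (\ref{ineq}) minus the left side. Apply lemma~\ref{lem:mean} to $w=\Phi(N)$. By (\ref{values}), the chain rule and $\Box N=0$,
\begin{equation}\label{gap}
\boxed{\;\mathcal G=\int_D\Phi''(N)\,\Big[(\partial_tN)^2-|\nabla N|^2\Big]\,\frac{dt\,d^3x}{4\pi|x|}\;}
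\end{equation}
The integrand is nonnegative by convexity and lemma~\ref{lem:N}.
\end{proof}

\subsection{Cases of equality}

Let $\mathbf S$ be the spin operator, $\la\mathbf S\ra=\tr\rho\,\mathbf S$, and $\delta=j-|\la\mathbf S\ra|$. Choose a unit vector $\omega_0$ with $\omega_0\cdot\la\mathbf S\ra=|\la\mathbf S\ra|$. On $[j]$ the operator $j-\omega_0\cdot\mathbf S$ has the simple eigenvalues $0,1,\dots,2j$, and its kernel is the coherent state along $\omega_0$. Hence $\delta\geq1-Q(\omega_0)\geq0$, and $\delta=0$ forces $\rho$ to be coherent. The next lemma therefore completes the proof of theorem~\ref{thm:w}.

\begin{lemma}
If $\Phi$ is continuous, convex and not affine, then $\mathcal G\geq c\,\delta$, with $c>0$ depending only on $\Phi$ and $j$.
\end{lemma}

\rem Stability estimates of this kind are due to \cite{GO,NRT}. We make no attempt to optimize $c$.

\begin{proof}
Choose $0<a<b<1$ with $\kappa:=\Phi(a)+\Phi(b)-2\Phi(\frac{a+b}2)>0$. Then choose $\varepsilon>0$ with $(3\varepsilon)^n\leq a$ and $(1-2\varepsilon)^n\geq b$. We show that $\mathcal G\geq\varepsilon^{n+1}\kappa\,\delta$. With $a,b,\varepsilon$ fixed, both sides are continuous under uniform limits of $\Phi$, so we may again take $\Phi$ to be a convex polynomial.

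Consider the cylinder $2\varepsilon\leq t\leq1-\varepsilon$, $|x|\leq\varepsilon$, which lies in $D$. On it $A\geq\varepsilon$, so (\ref{dir}) is at least
\[
\varepsilon^{n-1}\big(n+2e\cdot\la\mathbf S\ra\big)\geq2\varepsilon^{n-1}\delta .
\]
Thus $\partial_tN-|\nabla N|\geq2\varepsilon^{n-1}\delta$, and on the cylinder
\[
\Phi''(N)\big[(\partial_tN)^2-|\nabla N|^2\big]\geq2\varepsilon^{n-1}\delta\;\partial_t\big[\Phi'(N)\big].
\]
Since $(t-|x|)^n\leq N\leq(t+|x|)^n$, we have $N\leq a$ on the bottom of the cylinder and $N\geq b$ on its top. Restrict (\ref{gap}) to the cylinder and integrate first over $t$, then over $x$:
\[
\mathcal G\geq2\varepsilon^{n-1}\delta\,\big(\Phi'(b)-\Phi'(a)\big)\,\frac{\varepsilon^2}{2}\geq\varepsilon^{n+1}\kappa\,\delta .
\]
The last step uses $\kappa\leq\frac{b-a}{2}\big(\Phi'(b)-\Phi'(a)\big)$.
\end{proof}

\section{Relation to earlier proofs}

Lieb and Solovej \cite{LS} prove a majorization theorem for cloning channels and then pass to a classical limit. The proofs in \cite{F,KNOT} apply the isoperimetric inequality on the sphere to the level sets of $Q$. None of these tools is needed above, and neither is the explicit entropy formula of \cite{S99}, which we do not rederive.

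The closest argument is Zhang's \cite{Z}. He takes a second variation at an optimizer and evaluates it with Casimir identities and the minimal uncertainty of coherent states. Lemma~\ref{lem:N} is a relative of these two ingredients. His method applies to all compact connected semisimple groups, whereas ours is special to $SU(2)$. His proof covers powers and $q\ln q$. It needs an optimizer, a reduction to pure states and, for the logarithm and for small powers, an analysis of the zeros of $Q$. Formula (\ref{gap}) avoids all three, and it treats every convex function and every mixed state at once.

The idea of moving from the identity to a coherent projector through positive matrices also appears in work on sequential weak measurements \cite{SJ}.

\chapter{Quantum Lax equations and factorization}\label{ch:f}

In the classical scheme of Adler, Kostant and Symes, extended to Poisson--Lie groups by Semenov-Tian-Shansky \cite{STS}, invariant Hamiltonians commute and their flows are found by factorizing an exponential. On a quantum group, the commuting Hamiltonians go back to Drinfel'd \cite{D} and the Lax form to Maillet \cite{M}. Jur\v co and Schlieker \cite{JSl} found the solution by factorization. Jur\v co and Schupp added a twist \cite{JS1} and passed to face algebras \cite{JS2}. These two extensions are the ``main quantum theorem'' and the ``main theorem for face algebras'' of \cite{S}.

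We prove one statement that contains both. It comes from contracting the $RTT$ relation with one Hamiltonian, and then with two.

\section{Hopf and face algebras in one notation}

Let $F$ be a complex algebra with unit and a coalgebra with counit, such that $\Delta(fg)=\Delta(f)\Delta(g)$. We write $\Delta f=f_{(1)}\ot f_{(2)}$ and denote the opposite coproduct by $\Delta'$.

Let $U=F^*$. We read $U^{\ot p}\ot F$ as the convolution algebra of linear maps $F^{\ot p}\to F$, and $U^{\ot p}$ as its subalgebra of scalar-valued maps. The universal matrix $T\in U\ot F$ is the identity map. Subscripts indicate the arguments on which a map acts, with the counit applied to the others. For example, $T_1T_2$ sends $f\ot g$ to $fg$, and $T_2T_1$ sends it to $gf$. The brackets $\la Z,h\ra$ and $\la Z,h\ot k\ra$ insert elements of $F$ into the first arguments of $Z$.

We assume that $R,\tilde R\in U\ot U$ satisfy
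\begin{align}
RT_1T_2&=T_2T_1R, & \tilde RT_2T_1&=T_1T_2\tilde R,\label{rtt}\\
\tilde RR\,T_1T_2&=T_1T_2, & R\tilde R\,T_2T_1&=T_2T_1,\label{inv}
\end{align}
and
\begin{equation}\label{ybe}
R_{12}\,R_{13}\tilde R_{32}=\tilde R_{32}R_{13}\,R_{12}.
\end{equation}
These relations hold in both settings of \cite{S}. Relation (\ref{rtt}) is the $RTT$ axiom. For a Hopf algebra $\tilde R=R^{-1}$, which gives (\ref{inv}). For a face algebra, $\tilde RR$ and $R\tilde R$ send $f\ot g$ to $\epsilon(fg)$ and $\epsilon(gf)$, so (\ref{inv}) is the counit axiom. For (\ref{ybe}), insert $T_3T_2\tilde R_{32}=\tilde R_{32}T_2T_3$ into the second argument of $R$ and use the axiom $(\id\ot\Delta)R=R_{13}R_{12}$.

A twist is an automorphism $\phi^*$ of the algebra and coalgebra $F$ whose transpose $\phi$ satisfies $(\phi\ot\phi)R=R$ and $(\phi\ot\phi)\tilde R=\tilde R$. For Hopf algebras the second condition follows from the first. The face algebra theorem of \cite{S} is the case $\phi=\id$. On $U\ot F$ the map $\phi$ acts on the factor $U$.

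The Hamiltonians are the elements of
\[
I^\phi=\{h\in F:\ \Delta'h=(\phi^*\ot\id)\Delta h\}.
\]
For $h\in I^\phi$ put $r^+=R_{12}$, $r^-=\tilde R_{21}$ and
\[
m_\pm=\la T_1r^\pm,h\ra=r^\pm(h_{(2)}\ot\,\cdot\,)\ot h_{(1)},\qquad M^\pm=1\ot h-m_\pm .
\]
Thus $m_\pm$ and $M^\pm$ lie in $U_\pm\ot F$, where $U_\pm\subset U$ is the unital subalgebra generated by the functionals $r^\pm(f\ot\,\cdot\,)$.

From now on we abbreviate $1\ot h$ to $h$. Exponentials are formal power series in $t$. The Heisenberg equation $i\dot Z=[h,Z]$ has the unique solution $Z(t)=e^{-ith}Z(0)e^{ith}$, which defines $T(t)$ and $M^\pm(t)$.

\section{The main theorem}

\begin{thm}\label{thm:f}
\begin{enumerate}
\item[(i)] $I^\phi$ is a commutative subalgebra of $F$.
\item[(ii)] For $h\in I^\phi$, the Heisenberg equation takes the Lax form
\[
i\dot T=\phi(M^\pm)\,T-T\,M^\pm .
\]
\item[(iii)] The series $g_\pm(t)=e^{-ith}e^{itm_\pm}$ have coefficients in $U_\pm\ot F$. They are the unique solutions of $i\dot g_\pm=M^\pm(t)g_\pm$ with $g_\pm(0)=1$. They solve the factorization problem
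\[
g_-(t)^{-1}g_+(t)=\exp\big(-it(M^+(0)-M^-(0))\big),
\]
and the solution of the Lax equation is
\[
T(t)=\phi(g_\pm(t))\,T(0)\,g_\pm(t)^{-1}.
\]
\end{enumerate}
\end{thm}

\rem The factors have to be normalized, as they are here and in \cite{S}, by the differential equation. Indeed, the pair $e^{itm_\pm}$ factorizes the same exponential but leaves $T$ fixed. For a face algebra, $I^\phi$ need not contain the unit of $F$.

\begin{lemma}\label{lem:ex}
Let $h,k\in I^\phi$, and let $X,Y\in U^{\ot3}$ satisfy $R_{12}X=YR_{12}$. Then
\[
\la T_1T_2X,h\ot k\ra=\la T_2T_1Y,h\ot k\ra .
\]
\end{lemma}

\begin{proof}
The definition of $I^\phi$ can be written
\begin{equation}\label{cyc}
h_{(1)}\ot h_{(2)}=h_{(2)}\ot\phi^*h_{(1)} .
\end{equation}
So a scalar-valued factor may be moved from the right end of a contraction to the left end, at the price of applying $\phi$ to its contracted arguments. For $R=R_{12}$ and $\la\,\cdot\,\ra=\la\,\cdot\,,h\ot k\ra$ this changes nothing, because $(\phi\ot\phi)R=R$. With (\ref{rtt}) and (\ref{inv}) we get
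\[
\la T_1T_2X\ra=\la\tilde RR\,T_1T_2X\ra=\la\tilde R\,T_2T_1Y\,R\ra=\la R\tilde R\,T_2T_1Y\ra=\la T_2T_1Y\ra .\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:f}]
(i) The linear space $I^\phi$ is closed under products, since $\Delta$ and $\phi^*$ are multiplicative. The lemma with $X=Y=1$ gives $hk=kh$.

(ii) By (\ref{cyc}) and the invariance of $r^\pm$ we have $\phi(m_\pm)=\la r^\pm T_1,h\ra$. By (\ref{rtt}) we have $r^\pm T_1T_2=T_2T_1r^\pm$. Contracting this relation with $h$ gives
\begin{equation}\label{inter}
\phi(m_\pm)\,T=T\,m_\pm .
\end{equation}
Hence $\phi(M^\pm)T-TM^\pm=[h,T]$. Conjugation by $e^{-ith}$ gives the same identity at time $t$.

(iii) The coefficients of $g_\pm$ are polynomials in $h$ and $m_\pm$, so they lie in $U_\pm\ot F$. Differentiation gives
\[
i\dot g_\pm=e^{-ith}(h-m_\pm)e^{itm_\pm}=M^\pm(t)\,g_\pm ,
\]
and this equation determines the coefficients recursively. By (\ref{inter}),
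\[
\phi(g_\pm)\,T(0)\,g_\pm^{-1}=e^{-ith}\,e^{it\phi(m_\pm)}\,T(0)\,e^{-itm_\pm}\,e^{ith}=e^{-ith}\,T(0)\,e^{ith}=T(t).
\]
Finally, (\ref{ybe}) lets us apply the lemma with $k=h$, $X=R_{13}\tilde R_{32}$ and $Y=\tilde R_{32}R_{13}$. As $T_2$ commutes with $R_{13}$ and $T_1$ with $\tilde R_{32}$, the conclusion reads $m_+m_-=m_-m_+$. Therefore
\[
g_-^{-1}g_+=e^{-itm_-}e^{itm_+}=e^{it(m_+-m_-)}=\exp\big(-it(M^+(0)-M^-(0))\big).\qedhere
\]
\end{proof}

\rem Conjugation by $R$ under a trace is the standard argument for commuting transfer matrices. It also drives the direct proofs in \cite[appendix~1]{JSl} and \cite{JS1,JS2}. The thesis carries it out four times: for the Hamiltonians and for $m_\pm$, each in the Hopf case and in the face case. Our contribution in this chapter is limited to lemma~\ref{lem:ex}, which replaces all four computations, and to the hypotheses (\ref{rtt})--(\ref{ybe}). They require no antipode and no invertible $R$, and they allow a twist for face algebras as well.

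\backmatter
\end{document}
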